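\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\title[Injection Codes Meeting the Singleton Bound]{Injection Codes Meeting the Singleton Bound \\ over Alphabets of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest size of a code of injections from a $k$-element set to an $n$-element set with minimum Hamming distance $k-t+1$, for every $t$ and every $n \ge k^{C}$, where $C$ depends only on $t$. The answer is the Singleton bound $n!/(n-t)!$. Equivalently, ordered designs of index one exist throughout this range, and the Delsarte linear programming bound is attained. We show more generally that every sparse injection code is contained in a code of this size.
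\end{abstract}

\maketitle

\section{Introduction}

Write $S_{k,n}$ for the set of injections from $[k]=\{1,\dots,k\}$ to $[n]$, regarded as words of length $k$ with no repeated symbol. An \emph{injection code} of minimum distance $d$ is a subset of $S_{k,n}$ whose members pairwise differ in at least $d$ positions, and $M(n,k,d)$ is the largest size of such a code. Put $t=k-d+1$. A codeword is determined by its entries in any $t$ positions, which gives the Singleton bound
\begin{equation}\label{eq:singleton}
M(n,k,k-t+1) \le \frac{n!}{(n-t)!}.
\end{equation}
In this paper we show that equality holds as soon as $n$ exceeds a power of $k$ that depends only on $t$.

\subsection{Injection Codes and Ordered Designs}

Injection codes were introduced by Dukes~\cite{Dukes}. A code attains \eqref{eq:singleton} when every $t$ positions display every sequence of $t$ distinct symbols exactly once. Such a code is called an \emph{ordered design} of strength $t$ and index one; see~\cite{Bierbrauer}. For $k=n$ it is a sharply $t$-transitive set of permutations.

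Dukes, Ihringer and Lindzey~\cite{DIL} computed the Delsarte linear programming (LP) bound in the injection scheme for many parameters with $n\le 15$. They asked when this bound is attained. Their tables also led them to suggest that, for each $k$, it improves on the trivial bounds for only finitely many $n$.

For $t=1$, cyclic shifts attain \eqref{eq:singleton}. For $t=2$, an ordered design is equivalent to $k-2$ mutually orthogonal idempotent latin squares of order $n$. The theorem of Chowla, Erd\H{o}s and Straus~\cite{CES} therefore gives equality once $n$ is polynomially large in $k$. For $t=3$, the groups $\mathrm{PGL}_2(q)$ give examples with $n=q+1$. For $t\ge4$, the only sharply $t$-transitive groups are symmetric, alternating or Mathieu groups, and Teirlinck~\cite{Teirlinck} has constructions with $k=t+1$. We know of no algebraic family with $t\ge 4$ fixed and $k$ unbounded.

When $k$ and $t$ are both fixed and $n$ is sufficiently large, the problem falls within the scope of Keevash's theory of decompositions of labelled complexes~\cite{K2,K3}. That theory gives no explicit threshold. For Steiner systems, where there are now several existence proofs~\cite{K1,GKLO,DP,K4}, the explicit threshold in~\cite{K4} is $\exp(k^{3t+1+o(1)})$ for fixed $t$. All of these proofs find blocks inside random-like hypergraphs. This cannot succeed when $k$ is a power of $n$, since a random $t$-uniform hypergraph of density $1/2$ with $t \ge 2$ then has no cliques of size $k$.

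\subsection{Main Results}

We obtain a polynomial threshold for every strength.

\begin{thm}\label{thm:main}
For every $t\ge1$ there is a constant $C$ such that
\[ M(n,k,k-t+1)=\frac{n!}{(n-t)!} \qquad\text{whenever } k\ge t \text{ and } n\ge k^C. \]
\end{thm}

There is no arithmetic condition on $n$ or $k$. To our knowledge, no polynomial threshold was known for any $t\ge3$. The theorem is the case $\Gamma=\varnothing$ of a completion result, apart from the trivial cases $t=1$ and $k=t$.

\begin{thm}\label{thm:extend}
For every $t\ge2$ and $\eps>0$ there is a constant $C$ such that the following holds for $k>t$ and $n\ge k^C$. Let $\Gamma\subseteq S_{k,n}$ have minimum distance at least $k-t+1$, and suppose that at most $n^{1-\eps}$ of its words take prescribed values in any $t-1$ positions. Then $\Gamma$ is contained in a code of minimum distance $k-t+1$ and size $n!/(n-t)!$.
\end{thm}

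The proof starts from a Reed--Solomon code, discards the words that repeat a symbol, and repairs the damage. Several ideas are borrowed. Absorbing into an algebraic template, and the splitting and elimination of signed solutions, are due to Keevash~\cite{K1,K4}. Signed solutions built from octahedra go back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson}. Clearing links in order of size follows the cover down method of Glock, K\"uhn, Lo and Osthus~\cite{GKLO}.

The main new ingredient is Lemma~\ref{lem:absorber}. It plays the role of the cascades of~\cite{K1}, but it involves only $(2k)^{t^2+t}$ codewords. We also need signed solutions whose bounds are polynomial in $k$ and whose words are all injective.

\subsection{Outline}

Section~2 restates the problem as a decomposition problem. Section~3 develops a greedy embedding lemma and uses it to remove cancellation from signed solutions. Section~4 constructs signed solutions that are evenly spread. Section~5 proves the decomposition theorem for alphabets whose size is close to a power of a small prime. Section~6 treats all alphabets and derives consequences for the LP bound. Open questions are collected in Section~7.

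\section{Words, Edges and Reed--Solomon Codes}

\subsection{Decompositions}

Let $k>t\ge1$. A \emph{frame} is a sequence $\cV=(V_1,\dots,V_k)$ of finite sets of symbols, which may overlap. It has \emph{order} $N$ if $N/2\le|V_i|\le N$ for all $i$. A \emph{partial word} is an injective function $A$ on a set of positions $\dom A\subseteq[k]$ with $A(i)\in V_i$. We identify it with its set of entries $(i,A(i))$.

Partial words of size $k$, $t$ and $t-1$ are called \emph{words}, \emph{edges} and \emph{faces}, and $G(\cV)$ is the set of all edges. For a face $f$ and a position $i\notin\dom f$, the edges $f\cup\{(i,v)\}$ form a \emph{pencil}. We say \emph{tuple} when injectivity is not required.

Sets and multisets are identified with integer vectors. For a $k$-tuple $x$, let $\partial x$ be the formal sum of its restrictions to $t$ positions, and extend $\partial$ linearly. We write $\Phi\equiv\Phi'$ if $\partial\Phi=\partial\Phi'$. A \emph{decomposition} of a set of edges $J$ is a set of words $\Gamma$ with $\partial\Gamma=J$.

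For an integer vector $\Phi$ on words or on edges, put $\|\Phi\|_A=\sum_{x\supseteq A}|\Phi(x)|$. We call $\Phi$ \emph{$\Delta$-bounded} if $\|\Phi\|_f\le\Delta$ for every face $f$. In a frame of order $N$ this implies
\begin{equation}\label{eq:load}
\|\Phi\|_A\le k^t\Delta N^{t-1-|A|}\qquad\text{whenever } |A|<t.
\end{equation}
If a vector $\Phi$ on words is $\Delta$-bounded, then $\partial\Phi$ is $k\Delta$-bounded. If $\Phi\ge0$ and $\partial\Phi$ is $\Delta$-bounded, then so is $\Phi$.

A vector $J$ on edges is \emph{balanced} if, for each face $f$, its sums over the pencils through $f$ are all equal. Every vector $\partial\Phi$, with $\Phi$ supported on words, is balanced. Let $J$ be balanced and $|A|\le t$. The sum of $J(e)$ over the edges $e\supseteq A$ with a given domain $T\supseteq\dom A$ does not depend on $T$, as one sees by changing $T$ one position at a time. We call this sum the \emph{marginal} of $J$ at $A$.

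\begin{thm}\label{thm:decomp}
For every $t\ge2$ and $\eps>0$ there is $\delta>0$ such that the following holds for $t<k\le n^\delta$. Let $|V_1|=\dots=|V_k|=n$, and let $H$ be an $n^{1-\eps}$-bounded set of edges such that $G(\cV)-H$ is balanced. Then $G(\cV)-H$ has a decomposition.
\end{thm}

To deduce Theorem~\ref{thm:extend}, take every $V_i=[n]$. Each pencil has $n-t+1$ edges, so $G(\cV)$ is balanced. The set $H=\partial\Gamma$ is balanced and $kn^{1-\eps}$-bounded, hence $n^{1-\eps/2}$-bounded if $C$ is large. Adding a decomposition of $G(\cV)-H$ to $\Gamma$ gives a code that covers every edge exactly once.

Throughout, implied constants depend only on $t$. We write $a\lesssim b$ for $a\le(k\log N)^{O(1)}b$, where $N$ is the order of the frame. We write $\alpha\ll\beta$ when $\alpha>0$ is chosen small enough in terms of $\beta$ and $t$. Since $k\ge2$, the hypothesis $k\le N^\delta$ with $\delta\ll\gamma$ makes $N$ large and makes each factor $(k\log N)^{O(1)}$ smaller than $N^\gamma$.

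\subsection{The Template}

Fix a prime $p$ with $k<p\le2k$. Let $R\le\F_p^k$ be the space of vectors $(g(1),\dots,g(k))$, where $g$ is a polynomial of degree less than $t$. Every coset of $R$ restricts bijectively to each set of $t$ positions, so any two cosets have the same image under $\partial$. Nonzero vectors of $R^\perp$ have weight at least $t+1$.

Put $z=(1^t,\dots,k^t)$. The coset $z+R$ consists of the monic polynomials of degree $t$, so each of its vectors has at most $t$ zeros. For each $t$-set $T\subseteq[k]$, it contains a unique vector $z^T$ that vanishes on $T$.

Let $Y$ be an $\F_p$-vector space of size $N$. The \emph{template} is $\cT=R\otimes Y\subseteq Y^k$, and its members are called \emph{blocks}. Each assignment $e$ of elements of $Y$ to $t$ positions lies in a unique block $\omega(e)$.

A \emph{line} of the template is a set $\{w+h\otimes y:y\in Y\}$ with $w\in\cT$ and $0\ne h\in R$. It is constant at the zeros of $h$, of which there are at most $t-1$, and it takes each value once at every other position. There are at most $N^{2t}$ lines, and two distinct lines share at most one block. We call $x\in Y^k$ \emph{generic} if $\sum_i\lambda_ix_i\ne0$ for every nonzero $\lambda\in R^\perp$ of weight at most $2t$.

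\begin{ex}
For $t=2$, the only blocks that repeat a symbol are the constant ones, and they cover no edges. Deleting them leaves an ordered design. For $t\ge3$, a block that repeats a symbol typically covers many edges, and deleting it leaves these edges uncovered.
\end{ex}

\section{Gadgets and Exchanges}

We give each edge a \emph{tag}, and single out some sets of tags as \emph{lines}, in one of two ways.
\begin{itemize}
\item In the \emph{plain setting}, each edge is its own tag, and the lines are the pencils.
\item In the \emph{linear setting}, an injection $V_i\to Y$ is fixed for each $i$, where $|Y|=N$. The tag of $e$ is the block $\omega(e)$, and the lines are those of the template. Injectivity of words still refers to the original symbols.
\end{itemize}
In both settings there are at most $N^{2t}$ lines, each with at most $N$ tags, and the following hold.
\begin{enumerate}
\item[(T1)] Each tag belongs to at most $k^t$ edges.
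\item[(T2)] The edges of a pencil have distinct tags, which lie on a common line.
\item[(T3)] For distinct faces $f,f'$ and a position $i$, there is at most one symbol $v$ for which $f\cup\{(i,v)\}$ and $f'\cup\{(i,v)\}$ are edges with the same tag.
\end{enumerate}
For (T3) in the linear setting, note that the blocks through $f$ form a line whose constant part is exactly $f$.

\subsection{Filling Gadgets}

We begin with a standard potential function argument. Intersections with multisets are counted with multiplicity.

\begin{lemma}\label{lem:greedy}
Let $\cL$ be a family of subsets of a finite set. Let $X_1,\dots,X_s$ be random multisets of size at most $K$, and let $D\ge K\log|\cL|$. Suppose that $\sum_a\E|X_a\cap\ell|\le D$ for all $\ell\in\cL$. Call a multiset $U$ \emph{light} if $|U\cap\ell|\le5D$ for all $\ell\in\cL$. For each $a$ and each light $U$, let $\mathcal E_a(U)$ be an event of probability at least $1/2$ in the sample space of $X_a$.

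Then outcomes can be chosen in turn so that each $U_a=X_1+\dots+X_a$ is light and each $\mathcal E_a(U_{a-1})$ occurs.
\end{lemma}

\begin{proof}
Put
\[ P_a=\sum_{\ell\in\cL}\exp\Big(\frac1K|U_a\cap\ell|+\frac4K\sum_{b>a}\E|X_b\cap\ell|\Big). \]
Then $P_0\le e^{5D/K}$, and $U_a$ is light whenever $P_a\le e^{5D/K}$. Since $e^y\le1+2y$ on $[0,1]$, the expectation of $\exp(|X_a\cap\ell|/K)$ conditional on $\mathcal E_a(U_{a-1})$ is at most $\exp(4\E|X_a\cap\ell|/K)$. Some outcome in this event therefore has $P_a\le P_{a-1}$.
\end{proof}

An \emph{$M$-gadget} consists of a set of \emph{slots} and at most $M$ \emph{patterns}. Each slot belongs to a position $i$. It is either \emph{pinned} to a symbol of $V_i$, or it is \emph{free} and has a \emph{range} of at least $N/M$ symbols of $V_i$. A pattern is a choice of one slot for each position. We require that pinned slots with the same position have different symbols, and that the pinned slots of each pattern form a partial word.

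A \emph{new edge} of the gadget is a set of $t$ slots that lies in some pattern and contains a free slot. To \emph{fill} the gadget is to give each free slot a symbol from its range.

\begin{lemma}\label{lem:fill}
There is $c=c(t)$ such that the following holds in either setting. Let the frame have order $N$, and let $M\ge k\log N$ and $1\le\Delta\le N/M^c$. Consider a family of $M$-gadgets such that
\begin{itemize}
\item[$(*)$] for each partial word $A$ with $|A|<t$, at most $\Delta N^{t-1-|A|}$ gadgets have a pattern whose pinned part contains $A$.
\end{itemize}
Let $F$ be a set of tags containing at most $N/M^c$ tags from each pencil. Then the gadgets can be filled so that:
\begin{enumerate}
\item[(i)] every pattern becomes a word, and the multiset of these words is $M^c\Delta$-bounded;
\item[(ii)] the new edges of all gadgets have distinct tags, none in $F$, and at most $M^c\Delta$ on any line;
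\item[(iii)] in the linear setting, every pattern with at most $t$ pinned slots becomes generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Fill the slots of the $a$th gadget uniformly and independently. Let $X_a$ be the multiset of tags of those new edges that are filled injectively, so $|X_a|\le M^{t+1}$. By $(*)$, the expected number of new edges, over all gadgets, that become a given edge $e$ is at most
\[ \sum_{A\subsetneq e}\Delta N^{t-1-|A|}\,M^{t+1}(M/N)^{t-|A|}\le 2^tM^{2t+1}\Delta/N. \]
By (T1), Lemma~\ref{lem:greedy} applies to the lines with $K=M^{t+1}$ and $D=2^tM^{3t+1}\Delta$. Given a light $U$, let $\mathcal E_a(U)$ be the event that none of the following failures occurs.

First, two slots of a pattern may receive the same symbol. One of them must be free, so this has probability at most $M/N$ for each pair.

Second, in the linear setting, a pattern with at most $t$ pinned slots may be annihilated by a nonzero $\lambda\in R^\perp$ of weight at most $2t$. The support of $\lambda$ includes a free slot, so this has probability at most $M/N$ for each pattern and each of at most $(kp)^{2t}$ vectors $\lambda$.

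Third, a new edge may receive a tag in $F$ or in $U$. Fix all slots except one of its free slots. By (T2), the probability is at most $(N/M^c+5D)M/N$.

Fourth, two new edges may receive the same tag. If one of them has a free slot that the other lacks, fix all other slots and use (T2). Otherwise they have the same free slots and different pinned parts. Then fix all slots except one of these free slots and use (T3). In both cases the probability is at most $M/N$.

For large $c$, the total probability of failure is at most $M^{O(1)}\Delta/N+M^{t+2-c}\le1/2$. Lemma~\ref{lem:greedy} now gives a filling that satisfies (ii) and (iii), in which all patterns are words.

It remains to bound the number of patterns through a face $f$. By $(*)$, at most $M\Delta$ patterns contain $f$ in pinned slots. Any other pattern through $f$ contains a new edge through $f$. There are at most $5kD$ such new edges, and each lies in at most $M$ patterns.
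\end{proof}

\subsection{Removing Cancellation}

The next lemma is Keevash's splitting and elimination~\cite{K1,K4}, carried out with gadgets made from $R$. We write $J=J^+-J^-$ for the positive and negative parts of a vector.

\begin{lemma}\label{lem:exchange}
Let $\delta\ll\gamma$ and $k\le N^\delta$, and work in either setting in a frame of order $N$. Let $\Phi$ be a $\Delta$-bounded vector on words, where $1\le\Delta\le N^{1-\gamma}$, and put $J=\partial\Phi$. Let $F$ contain at most $N^{1-\gamma}$ tags from each pencil. Then there are multisets of words $\Psi,\cN$ and a set of edges $E$ such that
\[ \partial\Psi=J^++E \qquad\text{and}\qquad \partial\cN=J^-+E. \]
The edges of $E$ have distinct tags, none in $F$, and $\lesssim\Delta$ on any line. In the linear setting, every word of $\cN$ is generic.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:fill} twice with $M\lesssim1$. Each free slot at position $i$ has range $V_i$.

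\emph{Splitting.} For each word $x$ of the multiset $\Phi^++\Phi^-$, take a gadget with slots $[k]\times\F_p$, where $(i,0)$ is pinned to $x(i)$. A vector $g\in\F_p^k$ names the pattern with slots $(i,g_i)$. The patterns are $z+R$ and $R\setminus\{0\}$, and each has at most $t$ pinned slots. Condition $(*)$ holds with $k^t\Delta$ by \eqref{eq:load}, so we can fill these gadgets.

Let $E_x$ be the set of new edges of the gadget of $x$. The words from $z+R$ have boundary $\partial x+E_x$, and the words from $R\setminus\{0\}$ have boundary $E_x$. Give the former the sign of $x$, and the latter the opposite sign. We obtain multisets $\Psi_1$ and $\cN_1$ of positive and negative words with
\[ \partial\Psi_1=\partial\Phi^++E_1,\qquad\partial\cN_1=\partial\Phi^-+E_1,\qquad E_1=\textstyle\sum_xE_x. \]
The edge $x|_T$ lies in the word named by $z^T$, which we call its \emph{port}. All other edges of this port are new.

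\emph{Elimination.} For each edge $e$, form $\min\{\partial\Phi^+(e),\partial\Phi^-(e)\}$ disjoint pairs $(s,s')$, where $s\in\Psi_1$ and $s'\in\cN_1$ are ports of $e$. The words $s$ and $s'$ agree only on $T=\dom e$, since otherwise two gadgets would share a new edge.

For each pair, take two copies of $[k]\times\F_p$. Pin $(i,0)$ to $s(i)$ in the first copy and to $s'(i)$ in the second. For every $i$, identify the two slots $(i,z^T_i)$. The patterns are $R\setminus\{0\}$ and $(z+R)\setminus\{z^T\}$ in each copy, so again each has at most $t$ pinned slots. The ports form a $\lesssim\Delta$-bounded multiset. We can therefore fill these gadgets, avoiding $F$ and the tags of $E_1$.

Let $B_1,B_2$ be the sets of all edges in the two copies, and let $y$ be the common word named by $z^T$. The set of new edges is
\[ E'=(B_1-\partial s)+(B_2-\partial s')-(\partial y-e). \]
Replace $s$ by the words from $(z+R)\setminus\{z^T\}$ in the first copy and from $R\setminus\{0\}$ in the second. Their boundary is
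\[ (B_1-\partial y)+(B_2-\partial s')=\partial s-e+E'. \]
Replace $s'$ by the words from the remaining patterns, whose boundary is likewise $\partial s'-e+E'$. Doing this for every pair gives $\Psi$ and $\cN$, with $E=E_1+\sum E'$.
\end{proof}

\section{Bounded Integral Solutions}

We now solve $\partial\Phi=J$ in integers while keeping $\Phi$ bounded. We need two tools. The first is that, for any $k$-tuples $x$ and $b$ and any $t \ge 0$,
\begin{equation}\label{eq:cone}
x\equiv\sum_{|S|\le t}c_S\,\big(x|_S\cup b|_{[k]\setminus S}\big),
\end{equation}
where the $c_S$ are integers with $|c_S|\le(k+1)^t$. To see this, regard $x$ as the formal tensor $\bigotimes_i(b_i+(x_i-b_i))$ and expand. Terms with more than $t$ factors $x_i-b_i$ are annihilated by $\partial$, and expanding the other terms gives \eqref{eq:cone}.

The second tool concerns \emph{octahedra}, which are formal tensors $\pm\bigotimes_{i=1}^j(a_i-a_i')$ with $a_i\ne a_i'$. The $2^j$ tuples that occur in an octahedron are its \emph{corners}.

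\begin{lemma}\label{lem:oct}
Let $|U|=m=2^s$ with $s\ge1$. Let $\mu$ be an integer vector on $U^j$ whose sum along every axis-parallel line is zero. For $I\subseteq[j]$, put $L_I=\max_{A\in U^I}\|\mu\|_A$. Then $\mu$ is a sum of octahedra such that, for all $I$ and all $A\in U^I$, at most
\[ (j+1)s^{2j+1}\big(L_I+m^{j-|I|}\big) \]
of them have a corner containing $A$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Identify $U$ with the vertex set of the $s$-cube, and orient its edge set $Q$. Let $D:\mathbb R^Q\to\mathbb R^U$ be the boundary map. Then $D^{\otimes j}$ sends each basis tensor to an octahedron.

For $u,v\in U$, let $h_u(v)\in\mathbb Z^Q$ be the path from $u$ to $v$ that corrects coordinates from left to right, as in Valiant's routing~\cite{Valiant}. Thus $Dh_u(v)=v-u$. Extend $h_u$ linearly and put $h=\frac1m\sum_uh_u$. Since the line sums of $\mu$ vanish, both $c^0=h_u^{\otimes j}\mu$, for any fixed $u$, and $c^*=h^{\otimes j}\mu$ solve $D^{\otimes j}c=\mu$. The vector $c^0$ is integral.

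Each $q\in Q$ lies on exactly $m$ of the $m^2$ paths, and each path has length at most $s$. Hence $\sum_v|h(v)(q)|\le1$ and $\sum_q|h(v)(q)|\le s$. It follows that, if $q_i\in Q$ is fixed for each $i\in I$, then the sum of $|c^*|$ over the remaining indices is at most $s^jL_I$.

The kernel of $D$ is spanned by the $4$-cycles of the cube. So the kernel of $D^{\otimes j}$ is spanned by the tensors that have a $4$-cycle in one factor and basis vectors in the others. Each coordinate is in the support of at most $js$ of these tensors. Write $c^*-c^0$ as a real combination of them, and round its coefficients down. This gives an integral solution $c$ that differs from $c^*$ by at most $js$ in each coordinate.

Given $A\in U^I$, there are $s^{|I|}$ ways to choose cube edges at its entries. The required count is therefore at most $s^{|I|}\big(s^jL_I+js(sm)^{j-|I|}\big)$.
\end{proof}

\begin{prop}\label{prop:integral}
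For every $t\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for $t<k\le N^\delta$. In a frame of order $N$, every balanced $N^{1-\eps}$-bounded integer vector $J$ on edges equals $\partial\Phi$ for some $N^{1-\delta}$-bounded integer vector $\Phi$ on words.
\end{prop}

\begin{proof}
We use induction on $t$ and work in the plain setting. Choose
\[ \delta\ll\eta\ll\eps_0\ll\eps_1\ll\dots\ll\eps_t=\eps. \]
Let $m$ be a power of two with $N^{1-\eta}\le m\le2N^{1-\eta}$. Choose pairwise disjoint sets $U_i\subseteq V_i$ of size $m$. Call an entry $(i,v)$ \emph{outer} if $v\notin U_i$. We first remove all outer entries from the support of $J$, and then remove what is left.

\smallskip
\emph{Step 1: outer entries.} Let $1\le j\le t$. Suppose that $J$ is balanced and $N^{1-\eps_j}$-bounded, and that every edge in its support has at most $j$ outer entries. We find an $N^{1-\eps_{j-1}}$-bounded $\Phi$ such that $J-\partial\Phi$ has the same properties with $j-1$ in place of $j$.

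For each partial word $A$ consisting of $j$ outer entries, define the frame
\[ \cV_A=\big(U_i\setminus\operatorname{im}A: i\notin\dom A\big). \]
It has order $m$, and we use it with strength $t'=t-j$. Define $J_A(B)=J(A\cup B)$ for edges $B$ of $\cV_A$.

Suppose first that $j<t$. Since $J$ vanishes on edges with more than $j$ outer entries, $J_A$ is balanced. It is also $m^{1-\eps_j/2}$-bounded. By induction it is the boundary of an $m^{1-\beta}$-bounded vector, where $0<\beta\le\eps_j$ depends only on $t$ and $\eps_j$.

We apply Lemma~\ref{lem:exchange} to these vectors, one $A$ at a time. This gives $\Psi_A$, $\cN_A$ and an $m^{1-\beta/2}$-bounded set $E_A$. Put $\tau=N^{1-\beta/8}$. When treating $A$, we forbid each $B$ for which there is a subset $A^-\subset A$ of size $j-1$ such that $B\in E_{A'}$ for at least $\tau$ earlier $A'\supset A^-$. Each $A^-$ lies in at most $kN$ partial words $A'$. So the number of forbidden edges in a pencil is at most
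\[ jkN\cdot m^{1-\beta/2}/\tau\le m^{1-\beta/8}, \]
and the lemma does apply, with $\gamma=\beta/8$.

Let $Z$ be the multiset of edges $A\cup B$, where $B$ runs over $\partial(\Psi_A+\cN_A)=|J_A|+2E_A$. A face of such an edge has either $j$ or $j-1$ outer entries. The sets $E_A$ contribute at most $2m^{1-\beta/2}$ to a face of the first kind. By the choice of forbidden edges, they contribute at most $2\lceil\tau\rceil$ to a face of the second kind. Hence $Z$ is $N^{1-\beta/9}$-bounded.

If $j=t$, then $J_A$ is a single integer. We let $\Psi_A$ and $\cN_A$ consist of $J_A^+$ and $J_A^-$ copies of any word of $\cV_A$, and we put $Z=|J|$ and $\beta=\eps_j$.

Now, for each $A$ and each $x$ in $\Psi_A+\cN_A$, form a gadget in $\cV$. It has pinned slots $A\cup x$, and a free slot $b_i$ with range $U_i$ for each $i\notin\dom A$. Its patterns are
\[ A\cup x|_S\cup b|_{[k]\setminus(\dom A\cup S)},\qquad S\subseteq[k]\setminus\dom A,\quad|S|\le t'. \]
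The pinned part of each pattern lies in an edge that $x$ contributes to $Z$. By \eqref{eq:load}, Lemma~\ref{lem:fill} applies with $M=N^\eta$ and $\Delta=k^tN^{1-\beta/9}$.

Weight the resulting words by the sign of $x$ and by the coefficients of \eqref{eq:cone} for strength $t'$. Their sum $\Phi$ is $N^{1-\beta/10}$-bounded. The outer entries of each word built from $A$ are exactly those of $A$. By \eqref{eq:cone}, $\partial\Phi$ agrees with $J$ on all edges with at least $j$ outer entries. We may therefore take $\eps_{j-1}\le\beta/20$.

\smallskip
\emph{Step 2: marginals.} After Step~1 has been applied for $j=t,\dots,1$, the remainder $J$ is balanced and $\Delta_0$-bounded, where $\Delta_0=N^{1-\eps_0}$. It is supported in the frame $\mathcal U=(U_1,\dots,U_k)$, in which every tuple is injective. For $j=0,\dots,t$ in turn, we make all marginals of size $j$ vanish.

Suppose that $J$ is supported in $\mathcal U$, is $\lesssim\Delta_0$-bounded, and has vanishing marginals of size less than $j$. For each $j$-set $S$ of positions, the marginals with domain $S$ satisfy the hypothesis of Lemma~\ref{lem:oct}. By \eqref{eq:load}, we have $L_I\lesssim\Delta_0m^{t-1-|I|}$ for $|I|<t$.

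For each octahedron given by that lemma, form a gadget with pinned slots $a_i,a_i'$ for $i\in S$, and with one free slot $b_i$ for each $i\notin S$. Its patterns are the $2^j$ terms of
\begin{equation}\label{eq:piece}
\pm\bigotimes_{i\in S}(a_i-a_i')\otimes\bigotimes_{i\notin S}b_i.
\end{equation}
The marginals of the boundary of \eqref{eq:piece} with domain $S$ form the octahedron. All its other marginals of size at most $j$ are zero.

If $j<t$, then $m^{j-|I|}\le m^{t-1-|I|}$, so $(*)$ holds in $\mathcal U$ with $\Delta\lesssim\Delta_0$. We fill the gadgets in $\mathcal U$, with $M\lesssim1$, and subtract the boundaries of the vectors \eqref{eq:piece}. The remainder is again $\lesssim\Delta_0$-bounded and supported in $\mathcal U$.

If $j=t$, then $(*)$ holds in $\cV$ with $\Delta\lesssim m$. We fill the gadgets in $\cV$, with ranges $V_i$ and $M\lesssim1$. The marginals of size $t$ are the values of $J$, so the remainder is zero.

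The sum of all vectors used in the two steps is $\lesssim m$-bounded, and hence $N^{1-\delta}$-bounded.
\end{proof}

\section{Absorbing into the Template}

\subsection{Placing the Template}

For the next lemma, a \emph{line} in $Y^k$ is any set of $|Y|$ tuples that is constant on at most $t-1$ positions and takes each value once at every other position. Suppose we are given injections $V_i\to Y$ and a set of edges $H$. We call a tuple in $Y^k$ \emph{good} if it is the image of a word that contains no edge of $H$.

\begin{lemma}\label{lem:place}
Let $\delta\ll\gamma$, $k\le N^\delta$ and $1\le\Delta\le N^{1-\gamma}$. Let $|Y|=N$, and let $\cL$ be a family of at most $N^{2t}$ lines in $Y^k$. Suppose that $N-\Delta\le|V_i|\le N$ for all $i$, and that $H$ is $\Delta$-bounded. Then there are injections $V_i\to Y$ such that every line of $\cL$ whose constant part is the image of a partial word has $\lesssim\Delta$ tuples that are not good.
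\end{lemma}

\begin{proof}
Pad each $V_i$ to size $N$ with dummy symbols, and choose independent uniform bijections to $Y$. Fix a line, and condition on the preimage of its constant part, which we assume to be a partial word.

Take any $s\le N/2$ tuples of the line, and reveal the preimages of their other entries one at a time. Each is uniform on at least $N/2$ symbols. If a tuple is not good, then one of these entries is a dummy, repeats an earlier symbol of the tuple, or completes an edge of $H$. At each entry, at most $\Delta+k+k^{t-1}\Delta\le3k^t\Delta$ symbols do so. Hence the probability that none of the $s$ tuples is good is at most $\theta^s$, where $\theta=6k^{t+1}\Delta/N$.

Take $s=\lceil e^2\theta N+3t\log N\rceil$. The line has $s$ tuples that are not good with probability at most $(e\theta N/s)^s\le N^{-3t}$. A union bound over $\cL$ completes the proof.
\end{proof}

\subsection{An Absorber of Polynomial Size}

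We now show that any generic tuple can be traded into the template. The idea is to take a random copy of $R$ in the template and to move $k$ of its entries onto the entries of $x$. Each block of the copy is altered in at most $t$ positions, and so it can be repaired within a subspace of dimension at most $t$.

\begin{lemma}\label{lem:absorber}
Let $x\in Y^k$ be generic, where $Y$ is an $\F_p$-vector space of size $N$. There is a random family $\cW$ of at most $p^{t^2+t}$ blocks, whose index set does not depend on $x$, with the following properties.
\begin{enumerate}
\item[(i)] Always $\partial\cW=\partial x+\partial\cD$ for some multiset $\cD$ of tuples.
\item[(ii)] For each $t$-set $T$, one index always gives the block $\omega(x|_T)$. We call these blocks \emph{forced}. For every other index there are a $t$-set $T$ and a nonzero subspace $K\le R$, not depending on $x$, such that the block is uniform on $\omega(x|_T)+K\otimes Y$.
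\item[(iii)] With probability at least $1-p(kp)^{2t}/N$, the blocks are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w\in\cT$ and $u\in Y$ uniformly and independently, and put $y_i=x_i-w_i-z_iu$. For $g\in\F_p^k$, let $S_g=\{i:g_i=z_i\}$ and define
\[ \phi(g)=w+g\otimes u+\sum_{i\in S_g}\mathbf e_i\otimes y_i, \]
where $\mathbf e_i$ is the $i$th unit vector. Then $\phi(z)=x$, and the $i$th entry of $\phi(g)$ depends on $g$ only through $g_i$.

For $g\in R$ we have $|S_g|\le t$. The family $\cW$ consists of the blocks
\[ W(g,c)=w+g\otimes u+\sum_{i\in S_g}c_i\otimes y_i,\qquad g\in R,\quad c=(c_i)\in R^{S_g}. \]

(i) The sets $R$ and $\mathbf e_i+R$ have the same restriction to any $t$ positions. So, for fixed $g \in R$, the multiset of tuples $W(g,c)$ has the same boundary as the multiset of tuples $W(g,c)+\sum_{i\in S_g}\mathbf e_i\otimes y_i$. The latter contains $\phi(g)$, at $c=0$. In turn, the multisets $\{\phi(g):g\in R\}$ and $\{\phi(g):g\in z+R\}$ have the same boundary, and the second contains $\phi(z)=x$.

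(ii) Fix $(g,c)$. Define a linear map $P:R\to R$ by $Ph=\sum_{i\in S_g}h_ic_i$, and extend it to $\cT=R\otimes Y$. Choose a $t$-set $T\supseteq S_g$, and put $\hat x=\omega(x|_T)$. On $S_g$ we have $x=\hat x$ and $z=g$. Therefore
\[ W(g,c)=w+g\otimes u+P(\hat x-w-g\otimes u)=\hat x+(1-P)(w+g\otimes u-\hat x). \]
This is uniform on $\hat x+K\otimes Y$, where $K=(1-P)R$.

We have $K=0$ exactly when $S_g=T$ and $(c_i)$ is the basis of $R$ that restricts to the unit vectors on $T$. For each $T$, exactly one $g\in R$ has $S_g=T$. This proves (ii).

(iii) Suppose that two different indices give the same block. Apply a suitable linear functional on $R$ to the difference of the two expressions. This gives a nontrivial relation $\lambda_0u+\sum_i\lambda_iy_i=0$, where $\lambda=(\lambda_1,\dots,\lambda_k)$ has weight at most $2t$. The relation reads
\[ \sum_i\lambda_ix_i-\sum_i\lambda_iw_i+\Big(\lambda_0-\sum_i\lambda_iz_i\Big)u=0. \]
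If $\lambda\notin R^\perp$ or $\lambda_0\ne\sum_i\lambda_iz_i$, then the left side is uniform on $Y$, and the relation has probability $1/N$. Otherwise $\lambda$ is a nonzero vector of $R^\perp$ and the left side is $\sum_i\lambda_ix_i$, which is nonzero because $x$ is generic. There are at most $p(kp)^{2t}$ relations to consider.
\end{proof}

\begin{prop}\label{prop:window}
Let $t\ge2$ and $\delta\ll\eps$. Let $N$ be a power of $p$ with $t<k\le N^\delta$, and suppose that $N-N^{1-\eps}\le|V_i|\le N$ for all $i$. If $H$ is an $N^{1-\eps}$-bounded set of edges and $G(\cV)-H$ is balanced, then $G(\cV)-H$ has a decomposition.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:place} to the lines of the template, and work in the resulting linear setting. Let $\cT_0$ be the set of good blocks. Then $J=G(\cV)-H-\partial\cT_0$ is a balanced set of edges. The tags of these edges are not good, so $J$ is $\lesssim N^{1-\eps}$-bounded.

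By Proposition~\ref{prop:integral}, $J$ is the boundary of an $N^{1-\beta}$-bounded vector, where $0<\beta\le\eps/2$ depends only on $t$ and $\eps$. Apply Lemma~\ref{lem:exchange}, taking $F$ to be the set of blocks that are not good. We obtain
\[ \partial\Psi=J+E,\qquad\partial\cN=E. \]
The words of $\cN$ are generic. The tags of $E$ are distinct good blocks, and at most $\Delta=N^{1-\beta/2}$ of them lie on any line.

We claim that families $\cW_x$ as in Lemma~\ref{lem:absorber} can be chosen for all $x\in\cN$ so that all their blocks are good and distinct. The forced blocks are exactly the tags of $E$. Let $X_x$ be the multiset of unforced blocks of $\cW_x$, and put $M=p^{t^2+t}$.

Fix an unforced index, with its $T$ and $K$, and fix a block $W^*$. The coset $W^*+K\otimes Y$ is a disjoint union of lines, and the blocks $\omega(x|_T)$ for $x\in\cN$ are distinct tags of $E$. These blocks therefore fill a proportion at most $\Delta/N$ of the coset. So the expected number of $x$ for which this index gives $W^*$ is at most $\Delta/N$. Lemma~\ref{lem:greedy} thus applies to the multisets $X_x$ and the lines of the template, with $D=M\Delta$.

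Now let $U$ be light, and consider an unforced block of $\cW_x$. It is uniform on $\omega(x|_T)+K\otimes Y$. Since $p>k$, the space $K$ is not a union of $k$ proper subspaces. So there is $h\in K$ whose zeros are exactly the common zeros of $K$. Partition the coset into lines of direction $h$. The constant part of each such line is contained in the good block $\omega(x|_T)$, so it is the image of a partial word.

Each of these lines therefore contains $\lesssim N^{1-\eps}$ blocks that are not good, at most $\Delta$ tags of $E$, and at most $5D$ members of $U$. The probability that some unforced block is of one of these three kinds is $\lesssim\Delta/N$. Together with Lemma~\ref{lem:absorber}(iii), this shows that $\cW_x$ is acceptable with probability at least $1/2$. The claim now follows from Lemma~\ref{lem:greedy}.

Write $\partial\cW_x=\partial x+\partial\cD_x$. Every restriction of a tuple in $\cD_x$ to $t$ positions lies in a good block. Since $t\ge2$, these tuples are words. The multiset
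\[ \Big(\cT_0-\sum_x\cW_x\Big)+\sum_x\cD_x+\Psi \]
is nonnegative, and its boundary is $\partial\cT_0-E+(J+E)=G(\cV)-H$.
\end{proof}

\section{Code Bounds}

\subsection{Alphabets of Every Size}

To reach every $n$, we divide the frame into subframes to which Proposition~\ref{prop:window} applies. A sparse family of words crossing between the subframes will make each of them balanced. We use the fact that $[X,X+X^{3/4}]$ contains a prime for all large $X$, which follows from a theorem of Ingham~\cite{Ingham}.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We may assume $\eps\le1/2$. Let $\beta\le\eps/2$ be a constant given by Proposition~\ref{prop:integral} for $\eps/2$, and choose $\delta\ll\rho\ll\beta$. Let $N$ be the power of $p$ with $n^\rho\le n/N<pn^\rho$. Let $r$ be a prime with
\[ n/N\le r\le n/N+(n/N)^{3/4}, \]
so that $k<r\le n^{2\rho}$. Put $q=\lceil n/r\rceil$, and partition each $V_i$ into sets $V_{i,a}$, for $a\in\F_r$, of size $q$ or $q-1$. These sizes lie between $N-N^{1-\rho/5}$ and $N$.

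Let $\cO\le\F_r^k$ be the Reed--Solomon code of dimension $t$. For $\xi\in\cO$, put $\cV_\xi=(V_{1,\xi_1},\dots,V_{k,\xi_k})$. Every edge belongs to exactly one of these subframes, and every face belongs to $r$ of them. Call a word \emph{aligned} if it belongs to one of the subframes.

\emph{An aligned packing.} Apply Proposition~\ref{prop:window} to $k$ disjoint sets of size $q$, with $H=\varnothing$. This gives a subset of $[q]^k$ that restricts bijectively to every $t$ positions. Its members with prescribed values in $t-1$ positions form a line in the sense of Lemma~\ref{lem:place}.

Apply that lemma to each $\cV_\xi$, with $Y=[q]$, $\Delta=1$ and no forbidden edges, and keep the good tuples. We obtain a set $\mathcal P$ of edge-disjoint aligned words such that $L=G(\cV)-\partial\mathcal P$ is $\lesssim r$-bounded.

\emph{A signed correction.} The vector $J=L-H$ is balanced and $n^{1-\eps/2}$-bounded, and $J^+=L\setminus H$. Apply Proposition~\ref{prop:integral}, and then Lemma~\ref{lem:exchange} in the plain setting with $F=L\cup H$. This gives
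\[ \partial\Psi=J^++E,\qquad\partial\cN=J^-+E, \]
where $E$ is disjoint from $L\cup H$. Both $E$ and $\cN$ are $\lesssim n^{1-\beta}$-bounded.

\emph{Aligning the negative words.} For $x\in\cN$, define $\zeta\in\F_r^k$ by $x(i)\in V_{i,\zeta_i}$. Form a gadget with slots $[k]\times\F_r$. The slot $(i,\zeta_i)$ is pinned to $x(i)$, and every other slot $(i,a)$ is free with range $V_{i,a}$. The patterns are $\cO$ and $\zeta+\cO$. Fill these gadgets by Lemma~\ref{lem:fill}, with $M=n^{3t\rho}$ and $F=L\cup H\cup E$.

Let $\mathcal A$ be the multiset of all words from the patterns $\cO$; these words are aligned. Let $\cD$ consist of all words from the patterns $(\zeta+\cO)\setminus\{\zeta\}$. Then $\partial\cD$ is the set of new edges, and $\partial\mathcal A=\partial\cN+\partial\cD$. Put $\Psi'=\Psi+\cD$. Its words are edge-disjoint and contain no edge of $H$, and
\[ J=\partial\Psi'-\partial\mathcal A. \]

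\emph{Conclusion.} The set $H'=H+\partial\Psi'$ is $n^{1-\beta/2}$-bounded, and hence $N^{1-\rho/5}$-bounded. Moreover,
\[ G(\cV)-H'=\partial\mathcal P+J-\partial\Psi'=\partial(\mathcal P-\mathcal A). \]
All words on the right are aligned, so the restriction of $G(\cV)-H'$ to each $\cV_\xi$ is balanced. By Proposition~\ref{prop:window}, each restriction has a decomposition. Together with $\Psi'$, these decompose $G(\cV)-H$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:extend}. In a code on $m$ symbols with minimum distance $k-t+1$, every face lies in at most $m$ words. Theorem~\ref{thm:extend} therefore gives an embedding result.

\begin{cor}
For every $t\ge2$ and $\eps>0$ there is $C$ such that the following holds for $k>t$. Every code in $S_{k,m}$ of minimum distance at least $k-t+1$ is contained in an ordered design of strength $t$ and index one on $n$ symbols, for all $n\ge\max\{k^C,m^{1+\eps}\}$.
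\end{cor}

\subsection{The Linear Programming Bound}

For $D\subseteq[k]$, let $M(n,k,D)$ be the largest size of a subset of $S_{k,n}$ whose pairwise distances all lie in $D$. Let $M_{\mathrm{LP}}(D)$ be the Delsarte bound for this quantity in the injection scheme~\cite{DIL}, and put $D^c=[k]\setminus D$. Delsarte~\cite{Delsarte} proved that
\begin{equation}\label{eq:cc}
M_{\mathrm{LP}}(D)\,M_{\mathrm{LP}}(D^c)\le|S_{k,n}|.
\end{equation}

\begin{cor}\label{cor:lp}
Let $1\le t<k$, $n\ge k^{C}$ and $D=\{k-t+1,\dots,k\}$, with $C$ as in Theorem~\ref{thm:main}. Then
\[ M(n,k,D)=M_{\mathrm{LP}}(D)=\frac{n!}{(n-t)!} \quad\text{and}\quad M(n,k,D^c)=M_{\mathrm{LP}}(D^c)=\frac{(n-t)!}{(n-k)!}. \]
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives the lower bound for $D$. The words through a fixed edge give the lower bound for $D^c$. The product of these two bounds is $|S_{k,n}|$, so \eqref{eq:cc} forces equality throughout.
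\end{proof}

In particular, for each $k$ the LP bound on $M(n,k,d)$ improves on the Singleton bound for only finitely many $n$, as suggested in~\cite{DIL}.

That paper also asks about separation in the sense of~\cite{ABC}. For distance sets, the question is when $M(n,k,D)M(n,k,D^c)=|S_{k,n}|$. We can answer it for large $n$. The necessity of the condition below is a routine consequence of a theorem of Deza, Erd\H{o}s and Frankl~\cite{DEF}, which we now recall.

Fix $k$, and consider a family of $k$-subsets of a $v$-set whose pairwise intersection sizes lie in $\{l_1<\dots<l_s\}\subseteq\{0,\dots,k-1\}$. The family has $O_k(v^s)$ members. It has $O_k(v^{s-1})$ members unless
\[ (l_2-l_1)\mid(l_3-l_2)\mid\dots\mid(l_s-l_{s-1})\mid(k-l_s). \]

\begin{cor}
Fix $k$, and let $n$ be sufficiently large. A nonempty proper subset $D\subset[k]$ satisfies $M(n,k,D)M(n,k,D^c)=|S_{k,n}|$ if and only if $D$ or $D^c$ has the form $\{d,d+1,\dots,k\}$.
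\end{cor}

\begin{proof}
Sufficiency is Corollary~\ref{cor:lp}. For necessity we may assume $1\in D$. Regard injections as $k$-subsets of $[k]\times[n]$. For a code with distances in $D$, the largest allowed intersection size is $k-1$. The divisibility condition thus holds only if $D$ is an interval containing $1$. In every other case the product is $O_k(n^{|D|-1}n^{|D^c|})=O_k(n^{k-1})$, which is less than $|S_{k,n}|$.
\end{proof}

\section{Future Work and Open Questions}

\subsection{The Threshold}

We have not estimated the constant $C$ in Theorem~\ref{thm:main}. The induction in Proposition~\ref{prop:integral} makes it grow quickly with $t$, whereas the absorber has only $k^{O(t^2)}$ blocks. Can $C$ be taken polynomial in $t$, or even independent of $t$? A related question is whether $n^{1-\eps}$ in Theorem~\ref{thm:extend} can be replaced by $n/k^C$.

\subsection{Coding Theory}

Our method needs $n$ to be much larger than $k$, so it says nothing about permutation codes. It also gives no polynomial threshold when the distance $d$ is fixed and the length $k$ grows, since then $t$ grows with $k$. It would be interesting to know whether the Singleton bound is attained for all $n\ge k^{C(d)}$, already for $d=3$. For distance sets other than those of Corollary~\ref{cor:lp}, the question of when the LP bound is attained is not addressed here.

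\end{document}
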